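\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\title{On Support Enumerators of Jump Systems\\ and Minkowski Sums of Simplices}
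\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thawinrak proved that the support enumerator of a Minkowski sum of $m$ coordinate simplices in $\R^n$ is ultra log-concave of order $\min(m,n)$. Hou and Thawinrak obtained order $n$ for all integral polymatroids. We improve these results in two directions.

First, we pass from polymatroids to jump systems, which need not be convex or closed downward. We prove a weighted Lorentzian theorem for their coordinate projections, deduce ultra log-concavity of the associated support enumerators, and determine all cases of equality. In particular, the total number of points in the $k$-dimensional coordinate projections of any jump system is ultra log-concave in $k$.

Second, for Minkowski sums of simplices we prove ultra log-concavity of order $2d+11$, where $d$ is the degree of the support enumerator, however large $m$ and $n$ are. We also show that order $(1+o(1))d$ is impossible.
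\end{abstract}

\noindent\textbf{Keywords:} jump system, polymatroid, support enumerator, log-concavity, Lorentzian

\section{Introduction}

The strong Mason conjecture, proved by Anari, Liu, Oveis Gharan and Vinzant \cite{ALOV} and by Br\"and\'en and Huh \cite{BH}, concerns the number of independent sets of each size in a matroid. These numbers count the lattice points of the independence polytope by the size of their support. In this paper we ask for which sets of lattice points such counts obey Mason's inequalities, and how strong the inequalities can be made.

\begin{definition}
The \emph{support enumerator} of a finite set $X\subset\Z^n$ is the polynomial $F_X(t)=\sum_k c_kt^k$, where $c_k$ counts the points of $X$ with exactly $k$ nonzero coordinates. For a polytope, we apply this definition to its lattice points.
\end{definition}

A polynomial $\sum_k c_kt^k$ with nonnegative coefficients is \emph{ultra log-concave of order $N$} if its degree is at most $N$, its coefficients have no internal zeros, and
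\begin{equation}\label{eq:ulc}
c_k^2\ \ge\ \Bigl(1+\frac1k\Bigr)\Bigl(1+\frac1{N-k}\Bigr)c_{k-1}c_{k+1}\qquad(1\le k\le N-1).
\end{equation}
The condition becomes stronger as $N$ decreases.

Support enumerators were introduced by Dai, Hou, Liu, Thawinrak and Wang \cite{DHLTW}. Let $G$ be a bipartite graph with $m$ left and $n$ right vertices, and let $I_j\subseteq[n]$ be the neighborhood of the $j$th left vertex. Put
\[
P_G:=\Delta^0_{I_1}+\dots+\Delta^0_{I_m}\subset\R^n,\qquad \Delta_I^0:=\conv(0,e_i:i\in I).
\]
Thawinrak \cite[Theorem 1]{Tha} proved that the support enumerator $F_G$ of $P_G$ is ultra log-concave of order $\min(m,n)$; see also the work of R\"ohrle and Ulirsch on bimatroids \cite{RU}. The same paper conjectured order $n$ for every integral polymatroid in $\R^n$. Hou and Thawinrak \cite{HT} proved this conjecture by showing that a multivariate refinement is Lorentzian.

Our first results concern the jump systems of Bouchet and Cunningham \cite{BC}. A \emph{step} is an element of $\Sigma:=\{\pm e_1,\dots,\pm e_n\}$. It is a step \emph{from $x$ toward $y$} if adding it to $x$ decreases the $\ell_1$-distance to $y$.

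\begin{definition}
A \emph{jump system} is a nonempty finite set $J\subset\Z^n$ satisfying the \emph{two-step axiom}: if $x,y\in J$ and $\sigma$ is a step from $x$ toward $y$ with $x+\sigma\notin J$, then $x+\sigma+\tau\in J$ for some step $\tau$ from $x+\sigma$ toward $y$.
\end{definition}

Examples include the lattice points of integral polymatroids and, more generally, of integral bisubmodular polytopes (type $B$ generalized permutohedra). Delta-matroids and the degree sequences of the spanning subgraphs of a graph are further examples, and Minkowski sums of jump systems are jump systems \cite{BC}. A jump system may omit lattice points of its convex hull.

The \emph{shadow} $\widehat J$ consists of all points obtained from a point of $J$ by setting a (possibly empty) set of coordinates to zero. An \emph{$i$-fiber} of $J$ is the set of $i$th coordinates of the points of $J$ on a line that is parallel to $e_i$ and meets $J$.

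\begin{definition}\label{def:anchored}
A jump system $J$ is \emph{anchored} if, for each $i\in[n]$, at least one of the following holds:
(a) $x_i\ge0$ on $J$;
(b) $x_i\le 0$ on $J$;
(c) $\min Z\le0\le\max Z$ for every $i$-fiber $Z$.
\end{definition}

Every jump system contained in an orthant is anchored. So is every jump system with $\widehat J=J$. The latter class contains the integral polymatroids and the Minkowski sums of the polytopes $\conv(\{0\}\cup I)$ with $I\subseteq\Sigma$.

\begin{theorem}[Ultra log-concavity]\label{thm:ulc}
For every anchored jump system $J\subset\Z^n$, the support enumerator of $\widehat J$ is ultra log-concave of order $n$.
\end{theorem}

The hypothesis cannot be dropped (Example~\ref{ex:anchored}). Let $\pi_S:\Z^n\to\Z^S$ be the coordinate projection. Translating $J$ into the open positive orthant gives a statement about all jump systems.

\begin{corollary}\label{cor:projections}
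For every jump system $J\subset\Z^n$, the polynomial $\sum_{S\subseteq[n]}|\pi_S(J)|\,t^{|S|}$ is ultra log-concave of order $n$.
\end{corollary}

With volumes in place of cardinalities, this is the Alexandrov--Fenchel inequality for a convex body and a cube. The special case $J\subseteq\{0,1\}^n$ is the strongest of the three inequalities that Larson \cite{Lar} conjectured for delta-matroids.

\begin{theorem}[Equality criterion]\label{thm:equality}
Let $J\subset\Z^n$ be an anchored jump system, write $F_{\widehat J}=\sum_k c_kt^k$, and let $A_i$ be the set of nonzero values of $x_i$ on $J$. Suppose that $1\le k\le n-1$ and $c_k>0$. Then equality holds in \eqref{eq:ulc} with $N=n$ if and only if $|A_1|=\dots=|A_n|$ and $\prod_{i\in T}A_i\subseteq\pi_T(J)$ for every $T\subseteq[n]$ of size $k+1$.
\end{theorem}

For a polymatroid, the condition says that the rank of $S$ is proportional to $|S|$ for $|S|\le k+1$. This was known for matroids \cite{MNY,CP} and for $k=1$ \cite[Section 3]{Tha}.

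Theorem~\ref{thm:ulc} is a limiting case of a weighted statement. We call functions $\omega_1,\dots,\omega_n:\Z\to\R_{>0}$ \emph{compatible weights} for $J$ if every $i$-fiber $Z$ satisfies
\begin{equation}\label{eq:compatible}
\omega_i(\min Z-1)\ge\omega_i(\min Z-2)\quad\text{and}\quad\omega_i(\max Z+1)\ge\omega_i(\max Z+2).
\end{equation}

\begin{theorem}[Lorentzian property]\label{thm:lorentzian}
Let $J\subset\Z^n$ be a jump system with compatible weights, and put $W(S):=\sum_{x\in\pi_S(J)}\prod_{i\in S}\omega_i(x_i)$. Then the polynomial
\[
\sum_{S\subseteq[n]}W(S)\,t^{|S|}\prod_{i\notin S}z_i
\]
is Lorentzian.
\end{theorem}

This strengthens \cite[Theorem 1]{HT} even for polymatroids (Corollary~\ref{cor:weights}). The proof in \cite{HT} studies increments of the rank function. Ours solves a Poisson equation near $J$ and sums local quadratic inequalities. It is modeled on Reilly's formula \cite{Rei} and on the discrete Bochner method \cite{BCDP}, which Chen and Liu \cite{CL} recently applied to common bases of two matroids.

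Our last result lowers the order in Thawinrak's theorem. The degree of $F_G$ is the matching number of $G$, which can be arbitrarily smaller than $\min(m,n)$.

\begin{theorem}[An order linear in the degree]\label{thm:degree}
For every bipartite graph $G$, the polynomial $F_G$ is ultra log-concave of order $2d+11$, where $d=\deg F_G$. On the other hand, there are a constant $C>1$ and graphs $G$ with $d$ arbitrarily large for which $F_G$ is not ultra log-concave of any order less than $Cd$.
\end{theorem}

Thus $F_G$ can violate Newton's inequalities, which are the case $N=d$ of \eqref{eq:ulc}, but it satisfies them with an order that is optimal up to a constant factor. We do not determine the best constant, which lies in $(1,2]$. No bound in terms of the degree exists for general polymatroids, since the uniform matroid of rank two on $n$ elements requires order $n$.

\section{Preliminaries}

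\subsection{Lorentzian polynomials}

We regard the zero polynomial as Lorentzian, and use the following facts.

\begin{lemma}[\cite{BH}]\label{lem:BH}\leavevmode
\begin{enumerate}
\item A homogeneous polynomial of degree $N\ge2$ with nonnegative coefficients is Lorentzian if and only if its support is M-convex and each partial derivative of order $N-2$ is a quadratic form with at most one positive eigenvalue.
\item Limits, products, nonnegative linear substitutions and derivatives in nonnegative directions preserve the Lorentzian property.
\item The polynomial $\sum_{k=0}^N c_kt^ks^{N-k}$ is Lorentzian if and only if $\sum_kc_kt^k$ is ultra log-concave of order $N$.
\item The basis generating polynomial of a matroid is Lorentzian.
\item If $g(0),g(1),\dots$ is positive and log-concave, then the linear map $x^\alpha\mapsto g(\alpha_1)x^\alpha$ preserves the Lorentzian property.
\end{enumerate}
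\end{lemma}

Parts (1)--(3) are in \cite[Section 2]{BH}, and (4) is \cite[Theorem 3.10]{BH}. Part (5) is a case of \cite[Theorem 3.2]{BH}, which says that a homogeneous operator with Lorentzian symbol preserves the Lorentzian property. Here the symbol is $\bigl(\sum_p\binom{\kappa_1}{p}g(p)x_1^py_1^{\kappa_1-p}\bigr)\prod_{i>1}(x_i+y_i)^{\kappa_i}$, which is Lorentzian by (2) and (3).

The next lemma is standard linear algebra.

\begin{lemma}\label{lem:CS}
Let $\ip\cdot\cdot$ be a symmetric bilinear form with at most one positive eigenvalue, and let $\ip uu>0$. Then the form is negative semidefinite on $u^\perp$. Consequently, $\ip\xi\xi\ip uu\le\ip\xi u^2$ for all $\xi$, and every $\xi$ with $\ip\xi u=\ip\xi\xi=0$ lies in the kernel of the form.
\end{lemma}

\begin{lemma}\label{lem:variance}
If the probability generating function of a random variable $Y$ is ultra log-concave of order $N\ge1$, then $\Var Y\le\E Y\,(1-\E Y/N)$.
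\end{lemma}

\begin{proof}
The case $N=1$ is clear. Otherwise, homogenize and apply $(\partial_t+\partial_s)^{N-2}$. Lemma~\ref{lem:CS} with $u=(1,1)$ and $\xi=(1,0)$ gives $\E[Y(Y-1)]/(N(N-1))\le(\E Y/N)^2$, which is the claim.
\end{proof}

\subsection{Jump systems}

A \emph{box} is a product of nonempty, possibly unbounded, intervals of integers. We write $\delta(x)$ for the $\ell_1$-distance from $x\in\Z^n$ to $J$. The following facts go back to \cite{BC} and to Lov\'asz \cite{Lov}. We include their short proofs.

\begin{lemma}\label{lem:jump}
Let $J\subset\Z^n$ be a jump system, and let $X$ be a box that meets $J$.
\begin{enumerate}
\item Each $\pi_S(J)$ is a jump system.
\item Consecutive elements of $\{x_i:x\in J\cap X\}$ differ by at most two.
\item For each $x\in X$, some point of $J\cap X$ is at distance $\delta(x)$ from $x$.
\item The graph $\Gamma$ on $\{x:\delta(x)\le1\}$ whose edges are the pairs $\{x,x+\sigma\}$, $\sigma\in\Sigma$, that meet $J$ is connected.
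\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply the two-step axiom to preimages. If the first step leaves $\pi_S(J)$, then the second step must be in a coordinate of $S$. For (2), let $x,y\in J\cap X$ with $x_i<y_i$. The axiom with $\sigma=e_i$ gives a point of $J\cap X$ whose $i$th coordinate is $x_i+1$ or $x_i+2$.

For (3), fix $y\in J\cap X$. Among the points of $J$ nearest to $x$, choose $p$ nearest to $y$. If $p\notin X$, some step $\sigma$ from $p$ is toward both $x$ and $y$, and $p+\sigma\notin J$. The point $p+\sigma+\tau$ given by the axiom contradicts the choice of $p$.

For (4), each vertex lies in $J$ or has a neighbor in $J$. For distinct $x,y\in J$, the axiom joins $x$ by at most two edges to a point of $J$ closer to $y$.
\end{proof}

Each fiber of $\pi_S(J)$ is a union of fibers of $J$. Hence projections inherit compatible weights and the property of being anchored.

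\subsection{Minkowski sums of simplices}

Let $L$ and $R$ be the two sides of $G$. A pair $(S,T)$ with $S\subseteq L$ and $T\subseteq R$ is \emph{matchable} if $S\cup T$ is the vertex set of a matching. Its \emph{size} is $|S|=|T|$.

\begin{lemma}[{\cite[Theorem 2 and Section 4.1]{Tha}}]\label{lem:matchable}
The coefficient of $t^k$ in $F_G$ is the number of matchable pairs of size $k$. As $(S,T)$ ranges over the matchable pairs, the sets $S\cup(R\setminus T)$ are the bases of a matroid, and so are their complements $T\cup(L\setminus S)$.
\end{lemma}

\section{Support enumerators of jump systems}

\subsection{A quadratic inequality and its consequences}

Fix a jump system $J\subset\Z^n$ with $n\ge2$ and compatible weights. We abbreviate $W:=W([n])$, $W_i:=W([n]\setminus\{i\})$ and $W_{ij}:=W([n]\setminus\{i,j\})$. Likewise,
\[
\mu(x):=\prod_l\omega_l(x_l),\qquad\mu_i(x):=\prod_{l\ne i}\omega_l(x_l),\qquad\mu_{ij}(x):=\prod_{l\ne i,j}\omega_l(x_l).
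\]
For a box $X$, let $\chi(X)=1$ if $X$ meets $J$, and $\chi(X)=0$ otherwise. We identify a point $x$ with the box $\{x\}$, and put
\[
I_i(x):=\{x-e_i,x,x+e_i\},\qquad Q_{ij}(x):=x+\{0,e_i\}+\{0,e_j\}.
\]
For $\phi:\Z^n\to\R$, define
\[
\nabla_i\phi(x):=\phi(x+e_i)-\phi(x),\qquad
\Delta_i\phi(x):=\frac{\phi(x+e_i)-2\phi(x)+\phi(x-e_i)}{\omega_i(x_i)}.
\]
Sums over $i\ne j$ run over ordered pairs. The next proposition is the main step toward Theorems~\ref{thm:ulc}--\ref{thm:lorentzian}. We derive its consequences first and prove it in Section~\ref{sec:proof}.

\begin{proposition}\label{prop:key}
Let $v\in\R^n$ and $\lambda:=\sum_iv_iW_i/W$. There is a function $\phi:\Z^n\to\R$ such that
\begin{equation}\label{eq:key}
\begin{split}
\frac{n-1}{n}\lambda^2W-\sum_{i\ne j}v_iv_jW_{ij}\ \ge\
&\sum_i\sum_{x\in\Z^n}\mu(x)\,\chi(I_i(x))\Bigl(\Delta_i\phi(x)-\frac\lambda n\chi(x)\Bigr)^2\\
&+\sum_{i\ne j}\sum_{x\in\Z^n}\mu_{ij}(x)\,\chi(Q_{ij}(x))\bigl(\nabla_i\nabla_j\phi(x)\bigr)^2.
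\end{split}
\end{equation}
In particular, the left side is nonnegative.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lorentzian}]
We may assume $n\ge2$. All $W(S)$ are positive, so the support is that of $\prod_i(t+z_i)$ and is M-convex. A nonzero partial derivative of order $n-2$ is obtained by applying $\partial_t^{k-1}\prod_{i\notin T}\partial_{z_i}$, where $|T|=k+1\ge2$. It is a positive multiple of
\begin{equation}\label{eq:quadratic}
(k+1)k\,W(T)\,t^2+2kt\sum_{i\in T}W(T\setminus\{i\})z_i+\sum_{\substack{i,j\in T\\ i\ne j}}W(T\setminus\{i,j\})z_iz_j.
\end{equation}
After completing the square in $t$, the remaining form is
\[
\sum_{i\ne j}W(T\setminus\{i,j\})z_iz_j-\frac{k}{(k+1)W(T)}\Bigl(\sum_iW(T\setminus\{i\})z_i\Bigr)^2.
\]
It is negative semidefinite by Proposition~\ref{prop:key} for $\pi_T(J)$. Now apply Lemma~\ref{lem:BH}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ulc}]
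Let $0<\varepsilon<1$. For each $i$, choose an alternative of Definition~\ref{def:anchored} that holds. Set
\begin{equation}\label{eq:epsilon}
\omega_i(a):=\varepsilon\quad\text{for $a\le0$ in case (a), for $a\ge0$ in case (b), for $a=0$ in case (c)},
\end{equation}
and $\omega_i(a):=1$ otherwise. These weights are compatible. Indeed, in case (a) the function $\omega_i$ is nondecreasing and equals $1$ beyond $\max Z$. Case (b) is symmetric, and in case (c) all four values in \eqref{eq:compatible} equal $1$.

As $\varepsilon\to0$, the number $W(S)$ tends to the number $W^0(S)$ of points of $\pi_S(J)$ with no zero coordinate. This is also the number of points of $\widehat J$ with support $S$. By Theorem~\ref{thm:lorentzian}, the limit
\begin{equation}\label{eq:H}
H(t,z):=\sum_{S\subseteq[n]}W^0(S)\,t^{|S|}\prod_{i\notin S}z_i
\end{equation}
is Lorentzian. Set every $z_i$ equal to $s$ and apply Lemma~\ref{lem:BH}(3).
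\end{proof}

\begin{corollary}\label{cor:weights}
Let $P\subset\R^n$ be an integral polymatroid, and let $\omega_i(1)\ge\omega_i(2)\ge\dots>0$ for each $i$. Then
\[
\sum_{x\in P\cap\Z^n}\ \prod_{i\in\supp x}\bigl(t\,\omega_i(x_i)\bigr)\prod_{i\notin\supp x}z_i
\]
is Lorentzian. In particular, $\sum_xq^{x_1+\dots+x_n}t^{|\supp x|}$ is ultra log-concave of order $n$ for $0<q\le1$.
\end{corollary}

\begin{proof}
Every fiber has minimum $0$. Setting $\omega_i(a)=\varepsilon$ for $a\le0$ therefore gives compatible weights. Let $\varepsilon\to0$ in Theorem~\ref{thm:lorentzian}.
\end{proof}

\subsection{Proof of the quadratic inequality}\label{sec:proof}

For a step $\sigma$, let $U_\sigma$ act on real functions of boxes by $(U_\sigma g)(X):=g(X+\{0,\sigma\})$. These operators commute. Put
\[
D_i:=U_{-e_i}(U_{e_i}-1).
\]

\begin{lemma}\label{lem:D}\leavevmode
\begin{enumerate}
\item Let $X$ be a box whose $i$th factor is a finite interval $[a,b]$. Then $D_i\chi(X)=1$ if $J\cap(X+\Z e_i)$ is nonempty and its least $i$th coordinate is $b+1$. Otherwise $D_i\chi(X)=0$.
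\item Fix $x\in\Z^n$. On the boxes containing $x$, we have $D_i\chi=0$ if $\delta(x-e_i)<\delta(x)$, and $D_i\chi=(U_{e_i}-1)\chi$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $D_i\chi(X)=\chi(X+\{-e_i,0,e_i\})-\chi(X+\{-e_i,0\})$. This equals $1$ exactly when the $i$th coordinates on $J\cap(X+\Z e_i)$ include $b+1$ and avoid $[a-1,b]$. So (1) follows from Lemma~\ref{lem:jump}(2).

For (2), let $x\in X$. Suppose that $\delta(x-e_i)<\delta(x)$. Then every point $p\in J$ nearest to $x-e_i$ has $p_i<x_i$. If $X+\{-e_i,0,e_i\}$ meets $J$, it contains such a point by Lemma~\ref{lem:jump}(3), and that point lies in $X+\{-e_i,0\}$. Hence $D_i\chi(X)=0$.

In the remaining case, every point $p\in J$ nearest to $x$ has $p_i\ge x_i$. Lemma~\ref{lem:jump}(3) then shows that $U_{-e_i}\chi=\chi$ on all boxes containing $x$, which gives the claim.
\end{proof}

Given $\phi:\Z^n\to\R$ and $x\in\Z^n$, define the operators
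\[
L_{x,i}:=\frac1{\omega_i(x_i)}\Bigl(v_iD_i+\nabla_i\phi(x)\,U_{e_i}-\nabla_i\phi(x-e_i)\,U_{-e_i}\Bigr),\qquad L_x:=\sum_iL_{x,i}.
\]
For fixed $x$, these are polynomials in the $U_\sigma$ with constant coefficients. We estimate the finite sum $\sum_x\mu(x)L_x^2\chi(x)$ from both sides.

\begin{lemma}\label{lem:upper}
There is a function $\phi$ such that $\sum_i\Delta_i\phi(x)=\lambda$ for all $x\in J$, and $L_x^2\chi(x)\le\lambda^2\chi(x)$ for all $x\in\Z^n$.
\end{lemma}

\begin{proof}
For a vertex $x$ of $\Gamma$, we have
\[
\mu(x)L_x\chi(x)=\sum_i\sum_{\sigma=\pm e_i}\mu_i(x)\chi(\{x,x+\sigma\})\bigl(\phi(x+\sigma)-\phi(x)\bigr)+\sum_iv_i\mu_i(x)D_i\chi(x).
\]
The first term is a Laplacian on the connected graph $\Gamma$ with symmetric positive edge weights. Its image consists of all functions with sum zero. By Lemma~\ref{lem:D}(1), the second term sums over the vertices of $\Gamma$ to $\sum_iv_iW_i=\lambda W$. We can therefore choose $\phi$ on $\Gamma$ so that
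\begin{equation}\label{eq:poisson}
L_x\chi(x)=\lambda\chi(x)\qquad\text{whenever }\delta(x)\le1.
\end{equation}

Fix $x\in\Z^n$. The operators $U_\sigma$ only enlarge boxes. By Lemma~\ref{lem:D}(2), when computing $L_x\chi(x)$ and $L_x^2\chi(x)$ we may thus replace $L_x$ by an operator
\[
c+\sum_{\sigma\in\Sigma}u_\sigma U_\sigma,\qquad u_{\sigma}=\frac{\phi(x+\sigma)-\phi(x)}{\omega_i(x_i)}+\eta_\sigma\quad(\sigma=\pm e_i),
\]
where the numbers $c$ and $\eta_\sigma$ do not depend on $\phi$. Write $u(K):=\sum_{\sigma\in K}u_\sigma$. There are four cases.

\smallskip
\noindent\emph{Case $\delta(x)=0$.} Every box containing $x$ meets $J$. Hence $L_x\chi(x)=\sum_i\Delta_i\phi(x)$, and $L_x^2\chi(x)$ is the square of this number. Both claims follow from \eqref{eq:poisson}.

\smallskip
\noindent\emph{Case $\delta(x)=1$.} Let $K:=\{\sigma:x+\sigma\in J\}$. Then \eqref{eq:poisson} says that $u(K)=0$. By Lemma~\ref{lem:jump}(3), we have $U_\sigma U_\tau\chi(x)=1$ exactly when $\sigma\in K$ or $\tau\in K$. Therefore
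\[
L_x^2\chi(x)=2c\,u(K)+u(\Sigma)^2-u(\Sigma\setminus K)^2=0,
\]
whatever the values of $\phi$ outside $\Gamma$.

\smallskip
\noindent\emph{Case $\delta(x)=2$.} Now $L_x^2\chi(x)=\sum_{\sigma,\tau\in K}\chi(x+\sigma+\tau)u_\sigma u_\tau$, where $K:=\{\sigma:\delta(x+\sigma)=1\}$ is nonempty. For $\sigma,\tau\in K$, write $\sigma\sim\tau$ if $x+\sigma+\tau\notin J$.

This symmetric relation is transitive. Indeed, suppose that $\sigma\in K$ and $x+\tau+\tau'\in J$. Apply Lemma~\ref{lem:jump}(3) to the point $x+\sigma$ of the box $x+\{0,\sigma\}+\{0,\tau\}+\{0,\tau'\}$. This box contains a point $x+\sigma+\sigma'\in J$ with $\sigma'\in\Sigma$. Since $\sigma'\ne-\sigma$, we must have $\sigma'\in\{\tau,\tau'\}$. So $\sigma\sim\tau$ and $\sigma\sim\tau'$ cannot both hold.

It follows that the relation is $\bigcup_lK_l\times K_l$ for some disjoint sets $K_l\subseteq K$, and
\[
L_x^2\chi(x)=u(K)^2-\sum_lu(K_l)^2.
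\]
The number $u(K)$ depends only on the values of $\phi$ on $\Gamma$ and on $\phi(x)$, whose coefficient is nonzero. We choose $\phi(x)$ so that $u(K)=0$.

\smallskip
\noindent\emph{Case $\delta(x)\ge3$.} Here $L_x^2\chi(x)=0$, and we set $\phi(x)=0$.
\end{proof}

\begin{lemma}\label{lem:lower}
For every $\phi:\Z^n\to\R$ and all $i\ne j$,
\begin{align}
\sum_x\mu(x)L_{x,i}L_{x,j}\chi(x)&=v_iv_jW_{ij}+\sum_x\mu_{ij}(x)\chi(Q_{ij}(x))\bigl(\nabla_i\nabla_j\phi(x)\bigr)^2,\label{eq:offdiagonal}\\
\sum_x\mu(x)L_{x,i}^2\chi(x)&\ge\sum_x\mu(x)\chi(I_i(x))\bigl(\Delta_i\phi(x)\bigr)^2.\label{eq:diagonal}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:offdiagonal}, we expand the product and sum over one plane $x+\Z e_i+\Z e_j$, on which the common factor $\mu_{ij}$ is constant. By two applications of Lemma~\ref{lem:D}(1), the terms $D_iD_j\chi(x)$ sum to $1$ if the plane meets $J$, and to $0$ otherwise. Over all planes, they contribute $v_iv_jW_{ij}$. The terms containing exactly one of $D_i,D_j$ telescope to zero, because $U_{-e_i}g(x)=U_{e_i}g(x-e_i)$ for every $g$, and likewise for $j$. In the remaining terms, the four corners of a square $Q_{ij}(x)$ give $\chi(Q_{ij}(x))$ the coefficient
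\[
\bigl(\nabla_i\phi(x+e_j)-\nabla_i\phi(x)\bigr)\bigl(\nabla_j\phi(x+e_i)-\nabla_j\phi(x)\bigr)=\bigl(\nabla_i\nabla_j\phi(x)\bigr)^2.
\]

For \eqref{eq:diagonal}, we sum over one line parallel to $e_i$ and omit the constant factor $\mu_i$. We may assume that the line meets $J$. Index its points by $a=x_i$, and let $p$ and $q$ be the minimum and maximum of its fiber. Write $\omega_a:=\omega_i(a)$ and $h_a:=\nabla_i\phi(a)$. By Lemma~\ref{lem:jump}(2), the number $\theta_a:=\chi(I_i(a))$ is the indicator of $p-1\le a\le q+1$.

Lemma~\ref{lem:D}(1) shows that $U_{e_i}D_i\chi(a)$ and $U_{-e_i}D_i\chi(a)$ are the indicators of $a=p-2$ and $a=p-1$, respectively, and that $D_i^2\chi(a)$ is their difference. The left side of \eqref{eq:diagonal} on this line is therefore
\[
(v_i^2+2v_ih_{p-2})\Bigl(\frac1{\omega_{p-2}}-\frac1{\omega_{p-1}}\Bigr)+\sum_a\frac{h_a^2\theta_{a+1}-2h_ah_{a-1}\theta_a+h_{a-1}^2\theta_{a-1}}{\omega_a}.
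\]
The difference $\theta_{a+1}-\theta_a$ is $1$ at $a=p-2$, is $-1$ at $a=q+1$, and vanishes elsewhere. So the last expression equals
\[
\sum_a\theta_a\frac{(h_a-h_{a-1})^2}{\omega_a}+(v_i+h_{p-2})^2\Bigl(\frac1{\omega_{p-2}}-\frac1{\omega_{p-1}}\Bigr)+h_{q+1}^2\Bigl(\frac1{\omega_{q+2}}-\frac1{\omega_{q+1}}\Bigr).
\]
The sum over $a$ is the right side of \eqref{eq:diagonal} on this line. The other two terms are nonnegative by \eqref{eq:compatible}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Take $\phi$ from Lemma~\ref{lem:upper}, so that $\lambda^2W\ge\sum_x\mu(x)L_x^2\chi(x)$. Bound the right side from below by Lemma~\ref{lem:lower}. For $x\in J$ we have $\sum_i\Delta_i\phi(x)=\lambda$, and hence
\[
\sum_i\bigl(\Delta_i\phi(x)\bigr)^2=\frac{\lambda^2}n+\sum_i\Bigl(\Delta_i\phi(x)-\frac\lambda n\Bigr)^2.
\]
Substituting this identity gives \eqref{eq:key}.
\end{proof}

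\subsection{Counterexamples to further extensions}

\begin{example}[A jump system that is not anchored]\label{ex:anchored}
The set
\[
J=\{(a_1-a_2,\ a_2-a_3,\ a_3-a_4,\ a_4-a_1):a\in\{0,1\}^4\}
\]
is a sum of four jump systems of the form $\{0,e_i-e_j\}$. Its shadow has support enumerator $1+8t+16t^2+8t^3+2t^4$, which violates \eqref{eq:ulc} for $N=4$ and $k=3$.
\end{example}

\begin{example}[Increasing weights]
Let $P=\sum_{i=1}^3\bigl(\Delta^0_{\{i\}}+2\Delta^0_{\{i,4\}}\bigr)$, and give the lattice point $x$ the weight $q^{x_1+\dots+x_4}$. Then $c_1,c_2,c_3$ are polynomials in $q$ of degrees $6,7,9$. So $c_2^2<c_1c_3$ for large $q$, and Corollary~\ref{cor:weights} fails for arbitrary positive weights.
\end{example}

\begin{example}[Two polymatroids]
Schweitzer \cite{Sch} extended the strong Mason inequalities to the common independent sets of two matroids. The analogue for polymatroids is false. The polytope
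\[
\{x\in\R^4_{\ge0}:x_1+x_2\le2,\ x_3+x_4\le2\}\cap\{x\in\R^4_{\ge0}:x_2+x_3\le2,\ x_4+x_1\le2\}
\]
has support enumerator $1+8t+12t^2+4t^3+t^4$, which violates \eqref{eq:ulc} for $N=4$ and $k=3$.
\end{example}

\section{Equality criterion}

We first use the squares in \eqref{eq:key} to treat the top three coefficients. We abbreviate the values of $W^0$ as we did those of $W$.

\begin{lemma}\label{lem:rigid}
Let $J\subset\Z^n$ be anchored, with $n\ge2$ and $W^0>0$. If
\[
W^0\sum_{i\ne j}W^0_{ij}=\frac{n-1}n\Bigl(\sum_iW^0_i\Bigr)^2,
\]
then $A_1\times\dots\times A_n\subseteq J$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:key} with $v=(1,\dots,1)$ and the weights \eqref{eq:epsilon}, and call the resulting function $\phi_\varepsilon$. As $\varepsilon\to0$, the number $\lambda$ tends to some $\lambda_0>0$, and the left side of \eqref{eq:key} tends to $0$. Hence each term on the right side tends to $0$.

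Let $y\in J$ have no zero coordinate, and obtain $y'$ by replacing $y_j$ with some $b\in A_j$. It suffices to show that $y'\in J$. Suppose not, and let $x$ be the point of $J$ on the segment $[y,y']$ that is closest to $y'$. Let $\sigma$ be the step from $x$ toward $y'$, and put $z:=x+\sigma\notin J$.

Apply the two-step axiom to $x$ and a point of $J$ with $j$th coordinate $b$. It gives a step $\tau$ with $z+\tau\in J$. By the choice of $x$, we have $\tau=\pm e_i$ with $i\ne j$. Moreover, $z_j\ne0$. Otherwise $x_j$ and $b$ would have opposite signs, so alternative (c) would hold for $j$. Lemma~\ref{lem:jump}(2) would then give $z+\sigma\in J\cap[y,y']$, contrary to the choice of $x$.

Thus $\mu(y)=\mu(z)=1$ and $\chi(I_i(z))=1$. The first sum in \eqref{eq:key} gives
\[
\Delta_i\phi_\varepsilon(y)\to\lambda_0/n\qquad\text{and}\qquad\Delta_i\phi_\varepsilon(z)\to0.
\]
On the other hand, each pair $\{w,w+e_j\}$ in the segment $[y,z]$ meets $J$ by Lemma~\ref{lem:jump}(2). So do the squares $Q_{ij}(w)$ and $Q_{ij}(w-e_i)$, on which $\mu_{ij}=1$. The second sum in \eqref{eq:key} gives
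\[
\Delta_i\phi_\varepsilon(w+e_j)-\Delta_i\phi_\varepsilon(w)=\nabla_i\nabla_j\phi_\varepsilon(w)-\nabla_i\nabla_j\phi_\varepsilon(w-e_i)\to0.
\]
Summing along the segment yields $\lambda_0=0$, a contradiction.
\end{proof}

To reach the other coefficients, we pass a kernel vector down to projections. This device is familiar from the equality cases of the Alexandrov--Fenchel inequality \cite{SvH}.

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
If the stated condition holds, then $c_j=\binom nj|A_1|^j$ for $j\le k+1$, which gives equality.

Conversely, assume equality. Then $c_{k-1},c_{k+1}>0$. Let $H$ be the polynomial \eqref{eq:H}, and let $u:=(0,1,\dots,1)$ in the coordinates $(t,z)$. For $|T|\ge k+1$, define the Lorentzian quadratic form
\[
q_T:=\partial_t^{k-1}\,\partial_u^{|T|-k-1}\Bigl(\prod_{i\notin T}\partial_{z_i}\Bigr)H.
\]
The value $q_T(u)$ is a positive multiple of the sum of $W^0(S)$ over the $(k-1)$-subsets $S$ of $T$. The sets $S$ with $W^0(S)>0$ are closed under taking subsets, so either $q_T(u)>0$ or $q_T=0$.

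By the assumed equality, $q_{[n]}(t,s,\dots,s)$ is a positive multiple of $(t+\rho s)^2$ for some $\rho>0$. By Lemma~\ref{lem:CS}, the vector $\xi:=(-\rho,1,\dots,1)$ lies in the kernel of $q_{[n]}$.

Suppose that $\xi$ lies in the kernel of $q_T$, where $|T|>k+1$. For $i\in T$ we have $\partial_\xi\partial_uq_{T\setminus\{i\}}=\partial_{z_i}\partial_\xi q_T=0$, so $q_{T\setminus\{i\}}(\xi)\le0$ by Lemma~\ref{lem:CS}. These values sum to $q_T(\xi)=0$. Hence they all vanish, and $\xi$ lies in the kernel of each $q_{T\setminus\{i\}}$. By induction, $\xi$ lies in the kernel of $q_T$ whenever $|T|=k+1$. In view of \eqref{eq:quadratic}, this means that
\begin{equation}\label{eq:kernel}
(k+1)\rho\,W^0(T)=\sum_{j\in T}W^0(T\setminus\{j\}),\qquad
k\rho\,W^0(T\setminus\{i\})=\sum_{j\in T\setminus\{i\}}W^0(T\setminus\{i,j\})
\end{equation}
for all $i\in T$.

By the first equation, positivity of $W^0$ passes from one $(k+1)$-set to any other that shares $k$ elements with it. Since $c_{k+1}>0$, we get $W^0(T)>0$ for all $(k+1)$-sets $T$. Equations \eqref{eq:kernel} now show that $\pi_T(J)$ satisfies the hypotheses of Lemma~\ref{lem:rigid}. Hence $\prod_{i\in T}A_i\subseteq\pi_T(J)$, and $W^0(S)=\prod_{i\in S}|A_i|$ for $|S|\le k+1$. Finally, \eqref{eq:kernel} becomes
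\[
(k+1)\rho=\sum_{j\in T}\frac1{|A_j|},\qquad k\rho=\sum_{j\in T\setminus\{i\}}\frac1{|A_j|},
\]
so $|A_i|=1/\rho$ for every $i$.
\end{proof}

\section{Support enumerators of Minkowski sums of simplices}

\subsection{An order linear in the degree}

The two matroids of Lemma~\ref{lem:matchable} give the orders $n$ and $m$ separately, as in \cite{Tha,RU}. We use them together, keeping track of how a matchable pair meets a minimum vertex cover. The two resulting inequalities involve moments taken at different sizes. To compare these moments, we first pass to an extremal weighting.

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:degree}]
By Lemma~\ref{lem:matchable} and K\H{o}nig's theorem, $G$ has a vertex cover $A\cup B$ with $A\subseteq L$, $B\subseteq R$ and $|A|+|B|=d$. The \emph{type} of a matchable pair $(S,T)$ is $(j,p,q):=(|S|,|S\cap A|,|T\cap B|)$. Put $u:=|B|-q$ and $u^*:=|A|-p$. Every edge meets the cover, so every type satisfies
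\begin{equation}\label{eq:cover}
p+q\ge j\qquad\text{and}\qquad u+u^*\le d-j.
\end{equation}
Let $\mathcal C$ be the set of nonnegative functions $w$ on the set of types for which both
\[
f_w:=\sum w(j,p,q)\,x_1^{j-p}x_2^{p}x_3^{u}x_4^{n-j-u}\quad\text{and}\quad
f_w^*:=\sum w(j,p,q)\,x_1^{j-q}x_2^{q}x_3^{u^*}x_4^{m-j-u^*}
\]
are Lorentzian. By Lemmas~\ref{lem:BH} and~\ref{lem:matchable}, the set $\mathcal C$ is closed and contains the function that counts the pairs of each type. It is preserved by multiplication by positive constants, by positive geometric sequences in $j$, and by positive log-concave sequences in $p$ or in $q$. For $w\in\mathcal C$, the sequence
\[
g_j(w):=j!\sum_{p,q}w(j,p,q)
\]
is log-concave with no internal zeros, by Lemma~\ref{lem:BH}(3).

Suppose that $F_G$ violates \eqref{eq:ulc} with $N=2d+11$ at some $k$. Then $1\le k\le d-1$. Put $M:=2d+11-k$ and $\theta:=(k+1)/k$.

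\medskip
\noindent\emph{Step 1: an extremal weighting.}
Rescaling allows us to assume $g_{k-1}=g_{k+1}=1$ without changing $g_k^2/(g_{k-1}g_{k+1})$. Under this normalization, log-concavity gives $g_j\le g_k$ for all $j$. By compactness, some normalized $w\in\mathcal C$ minimizes this ratio among all members of $\mathcal C$ with $g_{k-1}g_{k+1}>0$. Our supposition implies that $r:=g_k(w)$ satisfies
\begin{equation}\label{eq:r}
1\le r^2<1+\frac1M,\qquad\text{and hence}\qquad r-1<\frac1{2M}.
\end{equation}

Let $\E_-$, $\E_0$ and $\E_+$ denote the $w$-weighted averages over the types with $j=k-1$, $j=k$ and $j=k+1$. Put
\[
X:=p-\E_0p,\qquad Y:=q-\E_0q,\qquad\rho:=\frac{\E_0p}k,\qquad\rho^*:=\frac{\E_0q}k.
\]
Then $\rho,\rho^*\in[0,1]$, and $\rho+\rho^*\ge1$ by \eqref{eq:cover}. For $h\in\{\pm X,\pm Y,-X^2,-Y^2\}$ and $\varepsilon\ge0$, we have $we^{\varepsilon h}\in\mathcal C$. Differentiating the logarithm of the ratio at $\varepsilon=0$ gives $2\E_0h\ge\E_-h+\E_+h$. Thus
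\begin{gather}
\alpha:=\E_+X=-\E_-X,\qquad\beta:=\E_+Y=-\E_-Y,\label{eq:first}\\
2\E_0X^2\le\E_-X^2+\E_+X^2,\qquad2\E_0Y^2\le\E_-Y^2+\E_+Y^2.\label{eq:second}
\end{gather}
Applying $(\partial_3+\partial_4)^{n-k}$ to $f_w$ and setting $x_3=x_4=0$ shows that the distribution of $p$ under $\E_0$ is ultra log-concave of order $k$. The same holds for $q$, by $f_w^*$. Lemma~\ref{lem:variance} gives
\begin{equation}\label{eq:middle}
\E_0X^2\le k/4,\qquad\E_0Y^2\le k/4.
\end{equation}

\medskip
\noindent\emph{Step 2: a bilinear form.}
For an integer $n'\ge n$, consider the Hessian of the Lorentzian quadratic form
\[
\frac{(\partial_1+\partial_2)^{k-1}(\partial_3+\partial_4)^{n'-k-1}}{(n'-k-1)!}\bigl(x_4^{n'-n}f_w\bigr)
\]
in the basis $\bt=(1,1,0,0)$, $\by=(0,1,0,0)$, $\bs=(0,0,1,1)/n'$, $\bz=(0,0,1,0)$. As $n'\to\infty$, it tends to the symmetric matrix with upper triangle
\[
\begin{pmatrix}
1&\dfrac{\E_+p}{k+1}&r&r\,\E_0u\\[2.5mm]
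&\dfrac{\E_+[p(p-1)]}{k(k+1)}&\dfrac{r\,\E_0p}k&\dfrac{r\,\E_0[pu]}k\\[2.5mm]
&&1&\E_-u\\[1mm]
&&&\E_-[u(u-1)]
\end{pmatrix}.
\]
This matrix defines a form $\ip\cdot\cdot$ with at most one positive eigenvalue. Put $\by':=(k+1)(\by-\rho\bt)$ and $\bz':=\bz-(\E_0u)\bs$. Using \eqref{eq:first}, we compute
\begin{align*}
\ip{\by'}\bs&=0,&\ip{\by'}\bt&=\alpha-\rho,&\ip{\by'}{\by'}&=\theta\bigl(\E_+X^2-\alpha-k\rho(1-\rho)\bigr),\\
\ip{\bz'}\bt&=0,&\ip{\bz'}\bs&=\beta,&\ip{\bz'}{\bz'}&=\E_-Y^2-\E_-u,
\end{align*}
and $\ip{\by'}{\bz'}=-r\theta\,\E_0[XY]$. The polynomial $f_w^*$ gives a second form, in which $(X,\alpha,\rho,u)$ and $(Y,\beta,\rho^*,u^*)$ are exchanged.

The vectors $\bz'-\beta\bs$ and $\bt-r\bs$ lie in $\bs^\perp$, where the form is negative semidefinite. Their product is $-r\beta$. The first has square $\E_-Y^2-\beta^2-\E_-u\ge-\E_-u$, and the second has square $1-r^2$. The Cauchy--Schwarz inequality and \eqref{eq:r} give $\beta^2\le\E_-u/M$. Likewise $\alpha^2\le\E_-u^*/M$. By \eqref{eq:cover},
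\[
\alpha^2+\beta^2\le\frac{d-k+1}M\le\frac12.
\]
Therefore $\gamma:=\alpha+\beta$ satisfies $|\gamma|\le1$.

\medskip
\noindent\emph{Step 3: adding the two inequalities.}
Let $\xi:=\by'+\bz'+\frac M2(\bs-\bt)$. We have $\ip\xi{\bs+\bt}=\gamma-\rho$ and $\ip{\bs+\bt}{\bs+\bt}=2r+2\ge4$. So Lemma~\ref{lem:CS} gives $\ip\xi\xi\le(\gamma-\rho)^2/4$. Expanding, and using $\theta\ge1$ and $\rho(1-\rho)\le1/4$, we obtain
\[
\begin{split}
M(\beta-\alpha+\rho)-\frac{M^2}2(r-1)\ \le\ &\frac{(\gamma-\rho)^2}4+\theta\alpha+\frac{k+1}4+\E_-u\\
&+\bigl(2r\theta\,\E_0[XY]-\E_+X^2-\E_-Y^2\bigr).
\end{split}
\]
Add the corresponding inequality for $f_w^*$. By \eqref{eq:r}, the left sides sum to
\[
M(\rho+\rho^*)-M^2(r-1)>M/2.
\]
On the right, since $|\gamma|\le1$ and $\theta\le2$, considering the two signs of $\gamma$ gives
\[
\frac{(\gamma-\rho)^2+(\gamma-\rho^*)^2}4+\theta\gamma\le\frac52.
\]
Also $\E_-u+\E_-u^*\le d-k+1$ by \eqref{eq:cover}. By \eqref{eq:second}, \eqref{eq:middle} and \eqref{eq:r}, the two expressions in large parentheses sum to at most
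\[
2(r\theta-1)\bigl(\E_0X^2+\E_0Y^2\bigr)\le k(r\theta-1)=1+(k+1)(r-1)\le\frac32.
\]
Altogether,
\[
\frac M2<\frac52+\frac{k+1}2+(d-k+1)+\frac32=\frac M2,
\]
which is a contradiction.
\end{proof}

\subsection{Counterexamples to Newton's inequalities}

Thawinrak \cite{Tha} showed that $F_G$ need not be real-rooted, by an example that still satisfies Newton's inequalities. The following graphs violate those inequalities as well.

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm:degree}]
Start with a complete bipartite graph with sides $A$ and $B$ of size $a$. Attach a pendant vertex to each vertex of $A\cup B$. Then add two vertices adjacent to all of $A$, and two vertices adjacent to all of $B$. The resulting bipartite graph $G$ has matching number $d=2a$.

Suppose that a matching misses $u$ vertices of $A$ and $u'$ vertices of $B$, and uses $e$ edges between $A$ and $B$. Its size is $d-u-u'-e$, and its vertex set determines $u,u',e$. The covered part of $A$ has $a-u$ pendant neighbors. Among these and the two added common neighbors of $A$, exactly $e+2$ are uncovered, and any $e+2$ can occur. The same holds independently for $B$. Hence, for fixed $j$ and $a\to\infty$,
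\[
c_{d-j}=\sum_{u+u'+e=j}\binom au\binom{a-u+2}{e+2}\binom a{u'}\binom{a-u'+2}{e+2}\sim\frac{a^{2j+4}}{((j+2)!)^2}.
\]
Thus $c_{d-1}^2/(c_dc_{d-2})\to16/9$. Fix $a$ so large that $c_{d-1}^2<2c_dc_{d-2}$.

Let $Z$ be a random variable with $\Pr(Z=j)$ proportional to $c_{d-j}\varepsilon^j$. Then
\[
\eta:=\Var Z-\E Z=\frac{2c_dc_{d-2}-c_{d-1}^2}{c_d^2}\,\varepsilon^2+O(\varepsilon^3),
\]
and we fix $\varepsilon>0$ so small that $\eta>0$. The disjoint union of $l$ copies of $G$ has support enumerator $F_G^l$, of degree $ld$. Suppose that it is ultra log-concave of order $N$. Then so is the distribution of a sum $Y$ of $l$ independent copies of $d-Z$. Lemma~\ref{lem:variance} gives $\Var Y\le N-\E Y$, that is, $N\ge l(d+\eta)$. The assertion follows with $C=1+\eta/d$.
\end{proof}

\end{document}
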